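\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ot}{\otimes}
\newcommand{\LM}{\Lambda_M}
\newcommand{\LZ}{\Lambda_Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\ba}{\mathbf a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\Hol}{\mathit{Hol}}
\newcommand{\bHol}{\mathbf{Hol}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\Proof}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\sloppy
\title{A de Rham model for string topology\\ with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
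\maketitle

\head{0. Introduction.}
Let $M$ be a closed connected manifold with de Rham algebra $\LM$, and let $f:Z\to M$ be a smooth map from a closed oriented $p$-dimensional manifold. Denote by $L_f$ the space of pairs $(z,\ga)$, where $z\in Z$ and $\ga$ is a loop in $M$ based at $f(z)$. The shifted homology\footnote{Coefficients are real throughout.} $\bH_\bullet(L_f):=H_{\bullet+p}(L_f)$ carries the Chas--Sullivan product $\Cap$ \cite{CS}. For $f=\Id$ this is the loop homology algebra of the free loop space $LM$. When $Z$ is a point it is the Pontrjagin algebra of $\Omega M$.

Merkulov \cite{M} proved that, if $M$ is \emph{simply connected}, Chen's iterated integrals \cite{C} induce an isomorphism of algebras
$$
\left(\bH_\bullet(L_f),\Cap\right)\cong\left(\Hoch^{-\bullet}(\LM,\LZ),\cup\right).\eqno(*)
$$
For $f=\Id$ this is a de Rham form of the theorems of Jones \cite{J} and Cohen--Jones \cite{CJ}. Later work added the BV operator \cite{FT} and further string operations \cite{NW,CV}. In these results the comparison map is shown to be bijective for simply connected $M$, and that hypothesis cannot just be erased. The de Rham algebras of $S^3$ and $\R P^3$ are quasi-isomorphic, whereas their free loop spaces have one and two components respectively. The models available for a general fundamental group start instead from chains on loop spaces \cite{I,Ma} or from simplicial chains on $M$ \cite{RT}.

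We show that $(*)$ holds for \emph{every} $M$ once the Hochschild cochains are required to decay as fast as iterated integrals do. Moreover, the rate of decay measures the length of loops exactly.

Fix a Riemannian metric on $M$. Write $|a|$ for the sup norm of a form and $\|a\|_r$ for its $C^r$-norm. A normalized Hochschild cochain $\Phi$ of $\LM$ with values in $\LZ$ has \emph{exponential type} if for every $m$ there are $r$ and $C$ such that
$$
\|\Phi[a_1|\dots|a_k]\|_m\le \frac{C^{k+1}}{k!}\prod_{i=1}^k\|a_i\|_r\quad\text{for all }k,\ a_i.\eqno(0.1)
$$
It has \emph{type $\le s$} if for every $m$ there is $r$ such that, for every $\eta>0$,
$$
\|\Phi[a_1|\dots|a_k]\|_m\le C_{m,\eta}\,\frac{s^k}{k!}\prod_{i=1}^k\left(|a_i|+\eta\|a_i\|_r\right).\eqno(0.2)
$$
Let $\Hoch_\infty$ be the cohomology of the cochains of exponential type. For finite $\ell$, let $\Hoch_\ell$ be the cohomology of the cochains of type $\le s$ for some $s<\ell$. Let $L_f^{<\ell}\subset L_f$ consist of the loops of length less than $\ell$.

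\head{Main Theorem.} {\em Let the fundamental group of $M$ be arbitrary. For every $0<\ell\le\infty$, iterated integrals induce an isomorphism
$$
\bH_\bullet(L_f^{<\ell})\cong\Hoch_\ell^{-\bullet}(\LM,\LZ).\eqno(**)
$$
These isomorphisms take the Chas--Sullivan product to the cup product. If $f=\Id$ and $\ell=\infty$, then $(**)$ is an isomorphism of BV algebras, and the loop bracket corresponds to the Gerstenhaber bracket.}

\medskip
The isomorphism $(**)$ and its multiplicativity also hold for non-compact $M$. There is an $S^1$-equivariant version. Dually, Chen's theorem on the cohomology of loop spaces holds for all $M$ after the bar complex is suitably completed. The factor $1/k!$ is the only possible one, in the sense of Proposition 10.3. For simply connected $M$, comparison with $(*)$ shows that the condition (0.1) does not change the cohomology.

Growth conditions on the cyclic bar complex of $\LM$ have been used to construct equivariant Chern characters on $LM$ \cite{GJP,CG}. The condition in \cite{CG} has $1/\sqrt{k!}$ in place of $1/k!$, and by Proposition 10.3 the resulting Hochschild cohomology is in general too large. That the decay of the iterated integrals of a single tree-reduced path recovers its length is due to Hambly and Lyons \cite{HL} for regular paths and to Medwed \cite{Med} in general. Medwed's proof, like our Section 5, uses shuffle powers to detect a support. We know of no earlier computation of loop space homology by such growth conditions.

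The proof follows the broken geodesic method of Morse theory \cite{Mi}, applied to cochains. Sections 1--3 set up the complexes and the holonomy map. In Section 4 a cocycle is cut into many pieces of small type. Section 5 shows that the two ends of such a piece may be assumed close to each other, and in Section 6 the piece is replaced by a geodesic. Sections 7--9 treat Poincar\'e duality, the product and the BV operator. Section 10 contains consequences and the optimality statement, and Section 11 removes compactness.

\head{1. Iterated integrals.}
Until Section 11, $M$ and $Z$ are closed. Put $A=\LM$ and $\bar A=A/\R1$. The norm $|a|$ is the supremum of the absolute value of $a$ on tuples of unit vectors. We choose the norms $\|\cdot\|_r$ increasing in $r$, with $\|a\|_0\ge|a|$. Forms appearing in estimates are homogeneous.

The normalized bar resolution is the complex of dg $A$-bimodules
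$$
P_k=A\ot\bar A^{\ot k}\ot A,\qquad b=\sum_{l=0}^k(-1)^l\partial_l,
$$
where $\partial_l$ multiplies the entries $a_l$ and $a_{l+1}$ of $a_0\ot\dots\ot a_{k+1}$. Its total complex $P$ has differential $D=b+(-1)^kd$. We have $P=A\ot B\ot A$, where $B$ is spanned by the \emph{words} $\ba=[a_1|\dots|a_k]$ of degree $\sum(\deg a_i-1)$. The $a_i$ are the \emph{letters} of $\ba$.

Multiplication on $P_0$ gives the counit $\eps:P\to A$. Cutting a word in all possible places gives the coproduct $\Delta:P\to P\ot_AP$. The cup product of bimodule maps is $\Phi\cup\Psi=\text{product}\circ(\Phi\ot\Psi)\circ\Delta$. As $A$ is commutative, the shuffle product makes $P$ a commutative dg algebra.

Let $\ga:Y\times[0,1]\to M$ be a smooth family of paths, and put $\ga_t=\ga(\cdot,t)$. Its \emph{transport} $T_\ga:P\to\Lambda_Y$ is given, with the usual signs, by
$$
T_\ga(a_0\ot\dots\ot a_{k+1})=\pm\int_{0\le t_1\le\dots\le t_k\le1}\ga_0^*a_0\wedge\ga_{t_1}^*a_1\wedge\dots\wedge\ga_{t_k}^*a_k\wedge\ga_1^*a_{k+1}.
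$$
Before paths are concatenated we always reparametrize them by a fixed increasing function which is flat at $0$ and $1$. This keeps the families smooth, and changes neither lengths nor transports.

\head{1.1. Fact} \cite{C}. {\em The map $T_\ga$ is natural in $Y$. It is a degree zero morphism of dg algebras and of $A$-bimodules, where $A$ acts on $\Lambda_Y$ through $\ga_0^*$ and $\ga_1^*$. For constant paths $T_\ga=\ga_0^*\circ\eps$, and for a concatenation $T_{\ga\star\ga'}=T_\ga\cup T_{\ga'}$.}

\head{1.2. Lemma.} {\em Suppose that all paths of $\ga$ have length $\le s$, where $s>0$. Then over any compact subset of $Y$, for all $m$ and all $\eta>0$,}
$$
\|T_\ga[a_1|\dots|a_k]\|_m\le C_{m,\eta}\frac{s^k}{k!}\prod_i\left(|a_i|+\eta\|a_i\|_m\right).
$$
\Proof Work in coordinates on $Y$ and put $e=m+\dim Y$. To compute a derivative of a coefficient of $T_\ga(\ba)$, one distributes at most $e$ coordinate vectors and derivatives among the letters. This gives at most $(k+1)^e$ integrals. In each of them all but $j\le e$ letters contribute a factor bounded by $|a_i|\,|\dot\ga(t_i)|$, and the remaining ones contribute a factor bounded by $C\|a_i\|_m$.

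Drop the ordering constraints on the $j$ exceptional variables. The integral of $\prod|\dot\ga(t_i)|$ over the others is then at most $s^{k-j}/(k-j)!\le C(k+1)^es^k/k!$. The powers of $k+1$ are absorbed because $(1+\eta)|a|\le|a|+\eta\|a\|_m$. \qed

\head{2. Cochains of exponential type.}
We allow two smooth maps $f_0,f_1:Z\to M$, which make $\LZ$ an $A$-bimodule. The case of the introduction is $f_0=f_1=f$. The Hochschild cochain complex is $\Hom_{A\ot A}(P,\LZ)=\Hom(B,\LZ)$. Let $C_\ell$ be the subspace of cochains of exponential type if $\ell=\infty$, and of type $\le s$ for some $s<\ell$ if $\ell$ is finite.

We first work with cochains whose values are currents on $Z$. These are functionals on the Hochschild chain complex
$$
\cC^1=\LZ\ot_{A\ot A}P=\LZ\ot B.
$$
All cochains are finite sums of homogeneous ones.

A \emph{gauge} is a continuous norm $q$ on $A$ with $q\ge|\cdot|$. Given a gauge, put
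$$
\nu_{r,\eta}(a)=q(a)+\eta\|a\|_r,\qquad
\langle a_1|\dots|a_k\rangle^s_{r,\eta}=\frac{s^k}{k!}\prod_i\nu_{r,\eta}(a_i).
$$
The indices $r,\eta$ will often be omitted.

\head{2.1. Definition.} For $s>0$, let $K^1(s)$ be the space of functionals $\phi$ on $\cC^1$ for which there is $r$ such that, for every $\eta>0$,
$$
|\phi(w\ot\ba)|\le C_\eta\|w\|_r\langle\ba\rangle^s_{r,\eta}.
$$
For finite $\ell$ put $K_\ell=\bigcup_{s<\ell}K^1(s)$, with the gauge $q=|\cdot|$. Let $K_\infty$ be the union of the $K^1(s)$ over all $s$ and all gauges.

\medskip
Thus $\phi\in K_\infty$ exactly when $|\phi(w\ot\ba)|\le C^{k+1}\|w\|_r\prod\|a_i\|_r/k!$ for some $r$ and $C$.

\head{2.2. Lemma.} {\em The condition in 2.1 is unchanged if its right hand side is multiplied by a polynomial in $k$, or if $\nu_{r,\eta}(a_i)$ is replaced by $\|a_i\|_{r'}$, with $r'$ fixed, for a bounded number of letters.}
\Proof Increase $r$ so that $r\ge r'$ and $q\le c\|\cdot\|_r$. Then $\|a\|_{r'}\le\eta^{-1}\nu_{r,\eta}(a)$. Also $(1+\theta)\nu_{r,\eta/2}\le\nu_{r,\eta}$ with $\theta=\eta/(2c+\eta)$, and $(1+\theta)^k$ dominates every polynomial. \qed

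The same applies to (0.1) and (0.2). So an operation preserves our estimates if it is a sum of polynomially many terms, each of which differentiates, multiplies, inserts or moves a bounded number of entries. In particular $K^1(s)$, $K_\ell$ and $C_\ell$ are complexes, and $\Hoch_\ell=H(C_\ell)$. The binomial theorem gives
$$
\sum_{l=0}^k\langle a_1|\dots|a_l\rangle^s\,\langle a_{l+1}|\dots|a_k\rangle^t=\langle a_1|\dots|a_k\rangle^{s+t}.\eqno(2.1)
$$
Hence, when $f_0=f_1$, the cup product maps $C_\ell\ot C_{\ell'}$ to $C_{\ell+\ell'}$ and $C_\ell\ot K_{\ell'}$ to $K_{\ell+\ell'}$.

\head{3. Holonomy map.}
Let $L$ be the space of pairs $(z,\ga)$, where $\ga$ is a smooth path from $f_0(z)$ to $f_1(z)$. Let $L^{<\ell}$ be its open subset of paths of length $<\ell$. For a smooth family $F=(u,\ga):Y\to L$ and a compactly supported current $\xi$ on $Y$, set
$$
\Hol(F,\xi)(w\ot\ba)=\xi\left(u^*w\wedge T_\ga(\ba)\right).
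$$
By Fact 1.1 this is a chain map in $\xi$.

We compute homology with smooth singular chains. A simplex is regarded as a current of integration, negatively graded, and the boundary is given the sign of the transposed differential. By Lemma 1.2 we obtain a chain map $\Hol$ from the chains of $L^{<\ell}$ to $K_\ell$.

\head{3.1. Theorem.} {\em For every $0<\ell\le\infty$, the map $\Hol:H_\bullet(L^{<\ell})\to H^{-\bullet}(K_\ell)$ is an isomorphism.}

\medskip
The proof occupies Sections 4--6, where a gauge $q$ is fixed.

\head{4. Subdivision.}
Put $X_N=Z\times M^{N-1}$ and define $e_0,\dots,e_N:X_N\to M$ by
$$
(e_0,\dots,e_N)(z,x_1,\dots,x_{N-1})=(f_0(z),x_1,\dots,x_{N-1},f_1(z)).
$$
The algebraic counterpart of a path with $N$ segments is the commutative dg algebra
$$
\cC^N=\Lambda_{X_N}\ot_{A^{\ot2N}}P^{\ot N}=\Lambda_{X_N}\ot B^{\ot N},
$$
where the $i$-th copy of $P$ is attached through $e_{i-1}^*$ and $e_i^*$. Let $K^N(s_1,\dots,s_N)$ be the complex of functionals on $\cC^N$ such that, for some $r$ and every $\eta>0$,
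$$
|\phi(w\ot\ba_1\ot\dots\ot\ba_N)|\le C_\eta\|w\|_r\prod_i\langle\ba_i\rangle^{s_i}_{r,\eta}.
$$
We write $K^N(s)$ if all $s_i$ equal $s$. Lemma 2.2 applies here as well.

By the Schwartz kernel theorem, a multilinear form on $\LZ\times A^{N-1}$ bounded by a product of $C^r$-norms extends uniquely to a current on $X_N$. The extension is bounded by a $C^{r'}$-norm, with $r'$ and the loss in the constant depending only on $r$. We may therefore define and estimate our functionals on the subcomplex
$$
\LZ\ot_{A\ot A}(P\ot_A\dots\ot_AP)\subset\cC^N.
$$
In particular, bimodule maps between tensor powers of $P$ act on them by transposition, provided the estimates are preserved.

By (2.1), $\Delta$ applied to any one factor gives a chain map
$$
\Delta^*:K^{N+1}(\dots,s,t,\dots)\longrightarrow K^N(\dots,s+t,\dots).
$$
Iteration gives the \emph{concatenation} $c:K^N(s)\to K^1(Ns)$.

\head{4.1. Proposition.} {\em The maps $\Delta^*$, and hence $c$, are homotopy equivalences.}
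\Proof We construct maps of complexes of dg bimodules and homotopies between them. Everything commutes with $d$, so it suffices to compute with $b$.

Define $H:P_i\ot_AP_j\to P_{i+j+1}$ by turning the middle entry into a letter:
$$
H(a_0\ot\dots\ot a_i\ot m\ot a'_1\ot\dots\ot a'_{j+1})=(-1)^ia_0\ot\dots\ot a_i\ot m\ot a'_1\ot\dots\ot a'_{j+1}.
$$
On $P_i\ot_AP_j$ the differential is the sum of $\sum_{l\le i}(-1)^l\partial_l$, present if $i>0$, and of $(-1)^i\sum_{l\le j}(-1)^l\partial_{i+1+l}$, present if $j>0$. Each of these, when present, cancels the corresponding part of $bH$. Therefore
$$
bH+Hb=\eps\ot1-1\ot\eps.\eqno(4.1)
$$
Let $\Pi$ be the projection of $P\ot_AP$ onto the summands $P_i\ot_AP_j$ with $it<js$. Put
$$
\rho=\eps\ot1-(bH\Pi+H\Pi b),\qquad S=\Delta H\Pi-(H\ot1)(1\ot\Delta).
$$
Then $\rho:P\ot_AP\to P$ is a chain map. We have $H\Pi\Delta=0$, because this map inserts the letter $1$. Hence $\rho\Delta=1$. By (4.1), the commutator of $b$ with $(H\ot1)(1\ot\Delta)$ is $\Delta(\eps\ot1)-1$. Hence
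$$
bS+Sb=1-\Delta\rho.
$$
It remains to see that the transposes of $\rho$ and $S$ preserve the estimates.

Consider $P_i\ot_AP_j$, and put $k=i+j$ and $u_l=s^lt^{k-l}/(l!\,(k-l)!)$. The weight allowed on this summand is $u_i$. Note that
$$
u_l/u_{l-1}=s(k-l+1)/(tl).\eqno(4.2)
$$
By (4.1),
$$
\rho=(\eps\ot1)(1-\Pi)+(1\ot\eps)\Pi-H(\Pi b-b\Pi).
$$
So $\rho$ vanishes on the summand unless $|it-js|\le\max(s,t)$. In that case $i$ is within distance $2$ of an index at which $u_l$ is maximal, and (4.2) gives
$$
(s+t)^k/k!=\sum_lu_l\le C(k+1)^3u_i.
$$
Since $\rho$ is a sum of at most $k+2$ words with $k$ letters, each formed by one multiplication, Lemma 2.2 gives the required estimate for $\rho^*$.

The map $S$ turns the middle entry into a letter and cuts the resulting word of $k+1$ letters. If $it<js$, it is the signed sum of the cuts after $l\le i$ letters. Such a cut has weight at most $tu_l$, and $u_l\le u_i$ by (4.2). If $it\ge js$, it is the signed sum of the cuts after $l>i$ letters. Such a cut has weight at most $su_{l-1}$, and again $u_{l-1}\le u_i$. Lemma 2.2 now applies to $S^*$. \qed

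\head{5. Localization.}
The \emph{support} of $\phi\in K^N(s)$ is the closure of the union of the supports of the currents $\phi(\,\cdot\ot\ba_1\ot\dots\ot\ba_N)$. For an open set $U\subset X_N$, the cochains with support in $U$ form a subcomplex $K^N(s;U)$. Put
$$
U_N(\delta)=\{\mathrm{dist}(e_{i-1},e_i)<\delta\ \text{ for }i=1,\dots,N\}\subset X_N.
$$
Let $\delta_0$ be a finite positive number not exceeding the injectivity radius of $M$. Call a pair $0<s<\delta\le\delta_0$ \emph{admissible} if, whenever $\mathrm{dist}(x,y)\ge\delta$, there is a smooth function $g$ with
$$
q(dg)\le1,\qquad g(x)-g(y)>s.
$$
For $q=|\cdot|$ every such pair is admissible, as one sees by smoothing the distance function from $y$. For an arbitrary gauge and a given $\delta$, all sufficiently small $s$ are admissible, because $\{\mathrm{dist}\ge\delta\}\subset M\times M$ is compact.

\head{5.1. Proposition.} {\em If $(s,\delta)$ is admissible, the inclusion $K^N(s;U_N(\delta))\subset K^N(s)$ is a homotopy equivalence.}
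\Proof Take a point of $X_N\setminus U_N(\delta)$. There are $i$, $s'>s$ and $g$ with $q(dg)\le1$ such that the function $h=e_{i-1}^*g-e_i^*g$ exceeds $s'$ near this point. Choose a smooth function $\chi$ supported in $\{h>s'\}$ and equal to $1$ near the point.

Regard the one-letter words $[g]$ and $[dg]$ as elements of the $i$-th factor of $\cC^N$. Then
$$
y:=D[g]=h-[dg]
$$
is closed and of degree zero. Where $h\neq0$ it has the formal inverse $y^{-1}=\sum_{m\ge0}h^{-m-1}[dg]^m$, the powers being shuffle powers. Thus, formally,
$$
\zeta:=\chi\,[g]\,y^{-1}\quad\text{satisfies}\quad D\zeta=\chi+d\chi\,[g]\,y^{-1}.\eqno(5.1)
$$

We check convergence. If $\ba_i$ has $k$ letters, the shuffle product $[g][dg]^m\ba_i$ is a signed sum of $(k+m+1)!/k!$ words with $k+m+1$ letters. Also $\|\chi h^{-m-1}w\|_r\le C(m+1)^r(s')^{-m}\|w\|_r$. So for $\phi\in K^N(s)$,
$$
\left|\phi\left(\chi h^{-m-1}[g][dg]^m\cdot w\ot\ba_1\ot\dots\ot\ba_N\right)\right|
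\le C_\eta(m+1)^r\Big(\frac{s\,\nu_{r,\eta}(dg)}{s'}\Big)^{m}\|w\|_r\prod_j\langle\ba_j\rangle^s_{r,\eta}.
$$
For small $\eta$ we have $s\,\nu_{r,\eta}(dg)<s'$, so the sum over $m$ converges. The same holds with $d\chi$ in place of $\chi$. If the series for $y^{-1}$ is truncated to $m<n$, the error in (5.1) is
$$
-\chi h^{-n}[dg]^n+n\chi h^{-n-1}[g]\,dh\,[dg]^{n-1},
$$
and its contribution tends to zero by the same estimate.

Consequently the transpose of multiplication by $1-D\zeta$ is an endomorphism of $K^N(s)$, homotopic to the identity through the transpose of multiplication by $\zeta$. Both operators are $\Lambda_{X_N}$-linear, so they do not enlarge supports. By (5.1), $1-D\zeta$ vanishes on the interior of $\{\chi=1\}$. The endomorphism therefore removes this open set from the support.

Cover the compact set $X_N\setminus U_N(\delta)$ by finitely many such open sets, and compose the corresponding endomorphisms. The result maps $K^N(s)$ into $K^N(s;U_N(\delta))$. It is homotopic to the identity by a homotopy preserving that subcomplex. \qed

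\head{6. Straightening.}
For $\delta\le\delta_0$, joining $e_{i-1}$ to $e_i$ by minimal geodesics gives a smooth map
$$
\geo:U_N(\delta)\longrightarrow L^{<N\delta}.
$$
Write $U=U_N(\delta)$. Define an endomorphism $E_i$ of $\Lambda_U\ot B^{\ot N}$ as follows: multiply the coefficient form by the transport of the $i$-th word along the $i$-th geodesic, and replace that word by the empty one. This is a chain map by Fact 1.1. Its transpose preserves $K^N(\delta;U)$ by Lemma 1.2.

The product $G=E_1\cdots E_N$ takes values in the subcomplex $\Lambda_U$ in which all words are empty, and it is the identity there. So every compactly supported current $\xi$ on $U$ gives a cochain $G^*\xi\in K^N(\delta;U)$. Its restriction to $\Lambda_U$ is $\xi$, and by Fact 1.1
$$
c\,G^*\xi=\Hol(\geo,\xi).\eqno(6.1)
$$
We shall use de Rham's theorem in the following form: the inclusion of smooth singular chains into compactly supported currents is a quasi-isomorphism \cite{dR}.

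\head{6.1. Proposition.} {\em Let $(s,\delta)$ be admissible, and let $\psi\in K^N(s;U_N(\delta))$ be a cocycle. There is a cycle $\al$ in $U_{N+1}(\delta)$ such that $c\psi$ is cohomologous to $\Hol(\geo_*\al)$ in $K^1((N+1)\delta)$.}
\Proof Put $U=U_{N+1}(\delta)$. For $1\le j\le N+1$, let $\eps_j^*:K^N(s)\to K^{N+1}(s)$ be the transpose of $\eps$ applied to the $j$-th factor. It inserts a constant segment. Explicitly, $\eps_j^*\psi$ vanishes unless the $j$-th word is empty. If that word is empty, one restricts the coefficient form to $\{e_{j-1}=e_j\}\cong X_N$ and applies $\psi$. Hence $\eps_j^*\psi$ has support in $U$, and $c\,\eps_j^*\psi=c\psi$. Since the $j$-th geodesic is constant on $\{e_{j-1}=e_j\}$, we also have
$$
E_j^*\eps_j^*\psi=\eps_j^*\psi.\eqno(6.2)
$$

By (4.1), $\eps_j^*$ and $\eps_{j+1}^*$ are homotopic through the transpose of $H$. This homotopy maps $K^N(s)$ to $K^{N+1}(s)$, because $(k+k'+1)!\ge k!\,k'!$. So all the $\eps_j^*\psi$ are cohomologous in $K^{N+1}(s)$. By Proposition 5.1 they are cohomologous in $K^{N+1}(s;U)$, and therefore in $K^{N+1}(\delta;U)$.

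By (6.2), their common class in $H(K^{N+1}(\delta;U))$ is fixed by every $E_j^*$, and hence by the product of the $E_j^*$. It is thus represented by $G^*\xi$, where $\xi$ is the restriction of $\eps_1^*\psi$ to $\Lambda_U$. The current $\xi$ is closed and compactly supported in $U$. Replace it by a homologous singular cycle $\al$, apply $c$, and use (6.1). \qed

\head{6.2. Proof of Theorem 3.1.}
Suppose a cochain of $K_\ell$ is given. It lies in $K^1(t)$ for some $t<\ell$ and some gauge, the gauge being $|\cdot|$ if $\ell$ is finite. Put $s=t/N$. If $\ell$ is finite, choose $t<t'<\ell$ and put $\delta=t'/N$. If $\ell=\infty$, put $\delta=\delta_0$. In both cases, for all large $N$,
$$
(s,\delta)\ \text{is admissible and}\ (N+1)\delta<\ell.\eqno(6.3)
$$

\emph{Surjectivity.} Let $\phi\in K^1(t)$ be a cocycle. By Propositions 4.1 and 5.1 it is cohomologous to $c\psi$ for a cocycle $\psi\in K^N(s;U_N(\delta))$. By Proposition 6.1 and (6.3), it is cohomologous in $K_\ell$ to the holonomy of a cycle in $L^{<\ell}$.

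\emph{Injectivity.} Let $\al$ be a cycle in $L^{<\ell}$ whose holonomy is exact in $K_\ell$. Choose $t<\ell$ so that it is exact in $K^1(t)$ and all paths of $\al$ have length $<t$.

Reparametrize these paths proportionally to $\int(|\dot\ga|^2+\eta^2)^{1/2}$, with $\eta$ small. Their speeds become less than $t$, so evaluation at the times $i/N$ gives a cycle $\al'$ in $U_N(s)$. Now replace a growing initial part of each of the $N$ arcs by a minimal geodesic, as in \cite[\S16]{Mi}. These deformations are compatible with faces and do not increase length. Hence $\al$ is homologous to $\geo_*\al'$ in $L^{<t}$.

By (6.1), $c\,G^*\al'$ is then exact in $K^1(t)$. The cocycle $G^*\al'$ belongs to $K^N(s;U_N(\delta))$, and by Propositions 4.1 and 5.1 it is exact there. Restrict a primitive to the empty words. This shows that $\al'$ bounds a compactly supported current in $U_N(\delta)$, and so it bounds a singular chain there. Applying $\geo$, we find that $\al$ is null-homologous in $L^{<\ell}$. \qed

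\head{7. Poincar\'e duality.}
In Sections 7 and 8, $f_0=f_1=f$ and $Z$ is oriented, of dimension $p$. We shift degrees by $p$ and regard currents on $Z$ as forms with distributional coefficients. This gives an inclusion of complexes $\cP:C_\ell\to K_\ell$, compatible with cup products by smooth cochains.

\head{7.1. Theorem.} {\em The map $\cP$ is a quasi-isomorphism for every $0<\ell\le\infty$.}
\Proof We combine de Rham's regularization \cite{dR} with conjugation by a transport, in the spirit of \cite[\S9]{M}.

Choose vector fields $\xi_1,\dots,\xi_{2n}$ spanning $TZ$ at every point, and let $g_v$ be the time one flow of $\sum v_i\xi_i$. On a small ball $V\subset\R^{2n}$ about $0$, the map $g(v,z)=g_v(z)$ is a submersion in the variable $v$. Let $\lambda$ be the family of paths $t\mapsto f(g_{tv}z)$ parametrized by $V\times Z$, and let $\bar\lambda$ be the reversed family. Their lengths are bounded by a number $\tau>0$, which can be made arbitrarily small by shrinking $V$.

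For a compactly supported current $\kappa$ on $V$, define
$$
R_\kappa\phi=g_*\left(T_{\bar\lambda}\cup(\kappa\times\phi)\cup T_\lambda\right).
$$
The expression in brackets is a bimodule map for the action of $A$ through $f\circ g$. So $R_\kappa\phi$ is a Hochschild cochain with values in currents on $Z$. By Fact 1.1, $\kappa\ot\phi\mapsto R_\kappa\phi$ is a chain map, and $R_\kappa$ is the identity when $\kappa$ is the point mass at $0$.

Let $\beta$ be a smooth compactly supported top degree form on $V$ with integral one. Its difference with the point mass is the differential of a compactly supported current $\kappa$. Thus $R_\kappa$ is a homotopy between $R_\beta$ and the identity.

For a smooth form $\theta$ on $V\times Z$ and a current $\psi$ on $Z$, consider $g_*((\kappa\times\psi)\wedge\theta)$. It has three properties.
\begin{itemize}
\item If $\psi$ has order $\le r$, it is a current of bounded order, with norm at most $C\|\psi\|_{-r}\|\theta\|_{r'}$ for some $r'$. Here $\|\cdot\|_{-r}$ is the norm dual to $\|\cdot\|_r$.
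\item If $\psi$ is smooth, it is smooth, with $C^m$-norm at most $C\|\psi\|_{m'}\|\theta\|_{m'}$ for some $m'$. Indeed, $(v,z)\mapsto(v,g_vz)$ is a diffeomorphism.
\item If $\kappa$ is replaced by $\beta$, it is smooth for every $\psi$, with $C^m$-norm at most $C\|\psi\|_{-r}\|\theta\|_{m+r}$. Indeed, $(v,z)\mapsto(z,g_vz)$ is a submersion, so the operator has a smooth kernel.
\end{itemize}
By Lemma 1.2 and (2.1), it follows that $R_\kappa$ preserves $K_\infty$ and $C_\infty$, and that $R_\beta$ maps $K_\infty$ into $C_\infty$. Hence $R_\beta$ is a homotopy inverse of $\cP$ for $\ell=\infty$.

The same estimates show that these operators raise a type $s$ to at most $s+2\tau$. For finite $\ell$, any given cocycle or primitive has some type $s<\ell$, and we choose $V$ with $s+2\tau<\ell$. This proves both surjectivity and injectivity on cohomology. \qed

Theorems 3.1 and 7.1 give the isomorphism $(**)$, namely $\bHol:=\cP^{-1}\circ\Hol$.

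\head{8. Compatibility with products.}
By Thom's theorem, real homology is spanned by the classes of maps from closed oriented manifolds. Let $F_i=(u_i,\ga_i):Y_i\to L_f$, $i=1,2$, be two such smooth maps, with $u_1$ and $u_2$ transversal. Their Chas--Sullivan product is represented by $W_0=Y_1\times_ZY_2$ with the concatenated loops $\ga_1\star\ga_2$ \cite{CS,Ch}. We orient fibre products so that the intersection product on $Z$ corresponds under $\cP$ to the wedge product.

\head{8.1. Theorem.} {\em If $\al_1\in\bH_\bullet(L_f^{<\ell_1})$ and $\al_2\in\bH_\bullet(L_f^{<\ell_2})$, then in $\Hoch_{\ell_1+\ell_2}(\LM,\LZ)$}
$$
\bHol(\al_1\Cap\al_2)=\bHol(\al_1)\cup\bHol(\al_2).
$$
\Proof Let $F_i$ represent $\al_i$, and keep the notation of Section 7 with $V$ small. Extend $F_1$ to the family
$$
F_1'=(u_1',\ga_1'):V\times Y_1\to L_f^{<\ell_1},\qquad u_1'(v,y)=g_v(u_1(y)),\quad\ga_1'=\bar\lambda\star\ga_1\star\lambda.
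$$
The map $u_1'$ is a submersion. By Sard's theorem we may therefore assume from the start that $u_1$ is transversal to $u_2$.

By Fact 1.1 and the projection formula, the smooth cochain $\Phi_1=R_\beta\Hol(F_1,[Y_1])$, which represents $\bHol(\al_1)$, equals $u'_{1*}(\beta\wedge T_{\ga_1'})$. Hence $\cP(\bHol(\al_1)\cup\bHol(\al_2))$ is represented by $\Phi_1\cup u_{2*}T_{\ga_2}$.

Let $W=(V\times Y_1)\times_ZY_2$, and let $F=(u,\ga_1'\star\ga_2):W\to L_f$ be the concatenated family. Base change for fibre integration, together with Fact 1.1, gives
$$
\Phi_1\cup u_{2*}T_{\ga_2}=u_*\left(\beta\wedge(T_{\ga_1'}\cup T_{\ga_2})\right)=\Hol(F,\beta\wedge[W]).
$$
No further signs occur, since transports have degree zero and $\beta$ has even degree.

The projection $W\to V$ is proper. By transversality it is a submersion along its central fibre $W_0$. For small $V$ it is thus a trivial bundle, and the current $\beta\wedge[W]$ is homologous to $[W_0]$. Finally, $F|_{W_0}$ represents $\al_1\Cap\al_2$. \qed

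\head{9. BV operator.}
Let $Z=M$ and $f=\Id$. Reparametrization shows that $L^{<\ell}$ has the same homology as the space $L^{<\ell}M$ of smooth maps $S^1\to M$ of length $<\ell$. Rotation of loops gives an operator $\Delta_{BV}$ on the chains of the latter space.

Connes' operator $\sB$ on $\cC^1=A\ot B$ sends $a_0\ot[a_1|\dots|a_k]$ to the signed sum of the cyclic permutations of $1\ot[a_0|\dots|a_k]$. Its transpose preserves $K_\ell$ by Lemma 2.2.

\head{9.1. Theorem.} {\em {\rm(i)} For every $\ell$ we have $\Hol\circ\Delta_{BV}=\sB^*\circ\Hol$, and $\Hol$ induces an isomorphism
$$
H^{S^1}_\bullet(L^{<\ell}M)\cong H^{-\bullet}\left(K_\ell[u^{-1}],\,D^*+u\sB^*\right),\qquad\deg u=2.
$$
{\rm(ii)} If $M$ is oriented, $\bHol$ is an isomorphism of BV algebras from $\bH_\bullet(LM)$ to $\Hoch_\infty(\LM,\LM)$, the latter having the operator $\cP^{-1}\sB^*\cP$. The bracket generated by this operator is, up to the conventional sign, the Gerstenhaber bracket.}
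\Proof Integrating the iterated integral of a Hochschild chain over the rotation orbits gives the iterated integral of its image under $\sB$ \cite{GJP}; see also \cite[5.3]{M}. This is the first formula. Equivariant homology is computed by the chains with $u^{-1}$ adjoined and differential $\partial+u\Delta_{BV}$ \cite{J}, where $u$ annihilates the coefficient of $u^0$. Filtering by powers of $u^{-1}$ and applying Theorem 3.1 proves (i). With Theorem 8.1 this also gives the first assertion of (ii).

For the bracket we use the argument of \cite{Men}. Let $\iota_\Phi$ denote the contraction of Hochschild chains with $\Phi$. For cocycles $\Phi$ and $\Psi$, the operators $\iota_{[\Phi,\Psi]}$ and $\pm[[\sB,\iota_\Phi],\iota_\Psi]$ are homotopic \cite{TT}. The homotopy is an explicit sum, over positions in a word, of compositions of boundedly many of the following operations: cyclic permutation, insertion of $1$, multiplication of neighbouring entries, and replacement of a block of letters by the value of $\Phi$ or $\Psi$ on it.

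Suppose $\Phi,\Psi\in C_\infty$. Replacing a block of $j$ letters out of $k$ produces the weight
$$
\frac1{j!\,(k-j+1)!}\le\frac{2^{k+1}}{k!}.
$$
So $C_\infty$ is closed under the bracket, and the transposes of all the operations above preserve $K_\infty$. The identity therefore holds on $H(K_\infty)$. Apply it to $\cP(1)$. We have $\iota_\Phi^*\cP(1)=\pm\cP(\Phi)$. Also $\sB^*\cP(1)=0$, since $\cP(1)$ vanishes on non-empty words. The result is the BV formula for $[\Phi,\Psi]$. \qed

This completes the proof of the Main Theorem.

\head{10. Consequences and optimality.}
Let $\widehat\cC$ be the degreewise completion of $\cC^1=\LZ\ot B$ in the seminorms
$$
\sum_kc_k\longmapsto\sum_k\frac{R^k}{k!}\|c_k\|_r,\qquad R,r=1,2,\dots
$$
Here $c_k$ is the component with $k$ letters, and $\|c_k\|_r$ is the projective tensor norm. The shuffle product extends to $\widehat\cC$ by continuity.

\head{10.1. Corollary.} {\em For arbitrary $f_0,f_1:Z\to M$, iterated integrals induce an isomorphism of algebras $H^\bullet(\widehat\cC)\cong H^\bullet(L)$.}
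\Proof By Fact 1.1 and Lemma 1.2, iterated integrals extend to a morphism of dg algebras from $\widehat\cC$ to the forms on $L$. Choose cycles representing a basis of $H_\bullet(L)$, which is at most countable. Integration over them is a continuous chain map from $\widehat\cC$ to $H^\bullet(L)$, viewed in each degree as a product of lines with zero differential.

The continuous dual of $\widehat\cC$ is $K_\infty$, so the transpose of this map is a quasi-isomorphism by Theorem 3.1. The cone of the map is thus a complex of Fr\'echet spaces with exact dual. Its differentials have closed range by the closed range theorem, and it is then exact by the Hahn--Banach theorem. \qed

\head{10.2. Examples.} (a) If $Z$ is a point, $\Hoch_\infty(\LM,\R)$ is the Pontrjagin algebra of $\Omega M$. Its degree zero part is the group ring $\R[\pi_1M]$ itself, with no completion.

(b) Let $\al\in H_\bullet(LM)$. The minimax value $\inf\{\ell:\al\text{ comes from }L^{<\ell}M\}$ equals the infimum of the types of the cocycles representing $\Hol(\al)$. If $\al$ is the class of a non-contractible loop, this is the length of a shortest closed geodesic in its free homotopy class.

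(c) By the example of $S^3$ and $\R P^3$, $\Hoch_\infty$ is not invariant under quasi-isomorphisms of de Rham algebras. So, in contrast with \cite{M}, one cannot in general replace $\LM$ by a minimal model.

\medskip
Let $(\mu_k)$ be a sequence of positive numbers. Say that a functional on $\cC^1$ has \emph{growth $\mu$} if $|\phi(w\ot\ba)|\le C^{k+1}\mu_k\|w\|_r\prod\|a_i\|_r$ for some $r$ and $C$.

\head{10.3. Proposition.} {\em Let $f=\Id$ and $H^1(M)\ne0$. Take cohomology classes in the full dual of $\cC^1$.

{\rm(i)} If $\liminf(k!\,\mu_k)^{1/k}=0$, the holonomy of some loop is not cohomologous to any cocycle of growth $\mu$.

{\rm(ii)} If $(k!\,\mu_k)^{1/k}\to\infty$, some cocycle of growth $\mu$ is not cohomologous to the holonomy of any cycle.}
\Proof Choose a closed $1$-form $\theta$ and a loop $\ga$ with $\int_\ga\theta=1$. The chains $z_k=1\ot[\theta|\dots|\theta]$, with $k$ letters, are cycles of degree zero. So cohomologous cochains agree on them. For any loop $\ga'$ we have $\Hol(\ga')(z_k)=\pm(\int_{\ga'}\theta)^k/k!$, with a sign depending only on $k$. Taking $\ga'=\ga$ proves (i).

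In case (ii) the numbers $c_j=2^{-j}\inf_k(k!\,\mu_k/j^k)$, $j\ge1$, are positive. Since $\sum_jc_jj^k/k!\le\mu_k$, the sum $\phi=\sum_jc_j\Hol(\ga^j)$ is a cocycle of growth $\mu$. For every $j$ we have $k!\,|\phi(z_k)|\ge c_jj^k$. For the holonomy of a finite combination of loops, the corresponding sequence grows at most exponentially. \qed

\head{11. Open manifolds.}
Now let $M$ be any connected Riemannian manifold and $Z$ any manifold, both without boundary. In the definitions of $K_\ell$ and $C_\ell$, take the norms over compact sets $Q\subset M$ and $Q'\subset Z$ which may depend on the cochain. Enlarging $Q$, we always assume that $f_i(Q')\subset Q$.

\head{11.1. Theorem.} {\em Theorem 3.1 holds for all $M$, $Z$, $f_0$ and $f_1$. If $Z$ is closed and oriented and $f_0=f_1$, then Theorems 7.1 and 8.1 hold as well.}
\Proof Suppose we are given a cocycle, or else a cycle together with a primitive of its holonomy. Choose $Q$ and $Q'$ large enough to carry these data.

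Double a compact domain containing $Q'$ in its interior, and smooth the folding map. This gives a closed manifold $\tilde Z$ and a smooth map $j:\tilde Z\to Z$ which identifies an open subset of $\tilde Z$ with a neighbourhood of $Q'$. Enlarge $Q$ to contain both sets $f_ij(\tilde Z)$, and construct $j:\tilde M\to M$ in the same way. Give $\tilde M$ a metric which dominates the pull-back of the metric of $M$ and agrees with it near the chosen copy of $Q$. The maps $f_i\circ j$ lift, through that copy, to maps $\tilde Z\to\tilde M$.

Our cochains depend only on the germs of their arguments along $Q$ and $Q'$. So all the given data lift to $(\tilde Z,\tilde M)$, compatibly with differentials, lengths and types. Apply Theorem 3.1 there, and push the resulting chains and cochains forward by $j$. Push-forward commutes with $\Hol$, increases neither lengths nor types, and returns the lifted data to the original ones. This proves surjectivity and injectivity.

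The arguments of Sections 7 and 8 use Theorem 3.1 and the compactness of $Z$, but not that of $M$. \qed

\begin{thebibliography}{GJP}\small
\bibitem[CG]{CG} S. Cacciatori and B. G\"uneysu, Odd characteristic classes in entire cyclic homology and equivariant loop space homology, J. Noncommut. Geom. 15 (2021), 615--642.
\bibitem[CS]{CS} M. Chas and D. Sullivan, String topology, arXiv:math/9911159.
\bibitem[Ch]{Ch} D. Chataur, A bordism approach to string topology, Int. Math. Res. Not. 2005, no. 46, 2829--2875.
\bibitem[C]{C} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977), 831--879.
\bibitem[CV]{CV} K. Cieliebak and E. Volkov, String topology operations under Chen's iterated integrals and homotopy transfer, arXiv:2607.03782.
\bibitem[CJ]{CJ} R. Cohen and J. D. S. Jones, A homotopy theoretic realization of string topology, Math. Ann. 324 (2002), 773--798.
\bibitem[FT]{FT} Y. F\'elix and J.-C. Thomas, Rational BV-algebra in string topology, Bull. Soc. Math. France 136 (2008), 311--327.
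\bibitem[GJP]{GJP} E. Getzler, J. D. S. Jones and S. Petrack, Differential forms on loop spaces and the cyclic bar complex, Topology 30 (1991), 339--371.
\bibitem[HL]{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, Ann. of Math. 171 (2010), 109--167.
\bibitem[I]{I} K. Irie, A chain level Batalin--Vilkovisky structure in string topology via de Rham chains, Int. Math. Res. Not. 2018, no. 15, 4602--4674.
\bibitem[J]{J} J. D. S. Jones, Cyclic homology and equivariant homology, Invent. Math. 87 (1987), 403--423.
\bibitem[Ma]{Ma} E. Malm, String topology and the based loop space, arXiv:1103.6198.
\bibitem[Med]{Med} F. Medwed, Recovering the length of a path from its signature, arXiv:2611.08030.
\bibitem[Men]{Men} L. Menichi, Batalin--Vilkovisky algebra structures on Hochschild cohomology, Bull. Soc. Math. France 137 (2009), 277--295.
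\bibitem[M]{M} S. A. Merkulov, De Rham model for string topology, Int. Math. Res. Not. 2004, no. 55, 2955--2981; arXiv:math/0309038.
\bibitem[Mi]{Mi} J. Milnor, Morse Theory, Princeton University Press, 1963.
\bibitem[NW]{NW} F. Naef and T. Willwacher, String topology and configuration spaces of two points, arXiv:1911.06202.
\bibitem[dR]{dR} G. de Rham, Differentiable Manifolds, Springer, 1984.
\bibitem[RT]{RT} M. Rivera and A. Takeda, String topology via the coHochschild complex and local intersections, arXiv:2508.15684.
\bibitem[TT]{TT} D. Tamarkin and B. Tsygan, The ring of differential operators on forms in noncommutative calculus, Proc. Sympos. Pure Math. 73 (2005), 105--131.
\end{thebibliography}
\end{document}
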